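\documentclass[11pt,reqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\allowdisplaybreaks

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\AI}{\mathbf{A_I}}
\newcommand{\al}{\alpha}
\newcommand{\la}{\lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\op}{{2\to2}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\title{Uniform recovery of fusion frame sparse signals\\ with optimal dependence on the coherence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
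\maketitle

\begin{abstract}
We study uniform recovery of $s$-sparse signals whose $N$ blocks lie in prescribed $k$-dimensional subspaces of coherence $\la$. Ayaz, Dirksen and Rauhut proved that on the order of $(\log^2 s+\la s)(k+\log N)$ vector-valued subgaussian measurements suffice for mixed $\ell_1/\ell_2$-minimization. First, we reduce this number to
$$\la^2 s\log(eN/s)+\log(Nk).$$
Recovery is stable and robust in the $\ell_{2,1}$-norm, and also in the $\ell_2$-norm once the number of measurements exceeds $C\log(2s)\log(Nk)$. Second, we prove lower bounds. If $N$ is at most polynomial in $1/\la$, then no measurement matrix improves on the leading term in the worst case. This term cannot be reached through the restricted isometry property. Finally, the dependence on $k$ cannot be removed completely, which disproves a conjecture of the same authors.
\end{abstract}

\section{Introduction}

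A basic result of compressive sensing is that about $s\log(eN/s)$ random linear measurements determine all $s$-sparse vectors in $\R^N$ through $\ell_1$-minimization \cite{FR13}. Boufounos, Kutyniok and Rauhut \cite{BKR11} proposed a structured version of this problem, motivated by fusion frames. The signal consists of blocks $x_1,\ldots,x_N$, at most $s$ of them nonzero, and $x_j$ belongs to a known $k$-dimensional subspace $W_j\subset\R^d$. A measurement is a linear combination $\sum_jA_{ij}x_j\in\R^d$ of the blocks.

One such measurement is enough for mutually orthogonal subspaces, while identical subspaces require as many as in the classical problem. The cases in between are described by the coherence $\la\in[0,1]$, the cosine of the smallest angle between two of the subspaces. Ayaz, Dirksen and Rauhut \cite{ADR16} showed that
\begin{equation}\label{eq:old}
m\gtrsim(\log^2s+\la s)(k+\log N)
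\end{equation}
subgaussian measurements give stable and robust uniform recovery. To our knowledge this has not been improved since. They conjectured that $k$ can be dropped from \eqref{eq:old}, and they asked how to close the gap between \eqref{eq:old} and their necessary condition $m\gtrsim\frac sd(k+\log(N/s))$.

In the first part of this paper we show, in Theorem~\ref{thm:main}, that
\begin{equation}\label{eq:new}
m\gtrsim\la^2s\log(eN/s)+\log(Nk)
\end{equation}
measurements suffice. Thus $\la$ is replaced by $\la^2$, and the factor $k$ by the summand $\log k$. We also sharpen the restricted isometry estimate of \cite{ADR16}. However, a restricted isometry may need $\la s/3$ rows, so \eqref{eq:new} requires another argument. We prove only a lower bound on the measurement map. This leaves us free to damp the directions shared by many subspaces, which are the ones that spoil the upper bound.

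In the second part we turn to necessary conditions. Theorem~\ref{thm:lower} shows that the first term of \eqref{eq:new} is optimal when $N$ is at most polynomial in $1/\la$. For $\la\sim\sqrt{k/d}$, the case singled out in \cite{ADR16}, we compare our sufficient condition with the necessary ones in Section~\ref{sec:compare}. Theorem~\ref{thm:k} shows that the conjecture on $k$ is false.

\subsection{Sparsity and coherence}

Throughout, $N\ge2$, $s\in[N]=\{1,\ldots,N\}$ and $\eps\in(0,1)$. Let $W_1,\ldots,W_N\subset\R^d$ be subspaces of dimension $k$ with orthogonal projections $P_j$. They need not form a fusion frame. The signal space and the coherence are
$$\cH=W_1\times\cdots\times W_N,\qquad \la=\max_{i\ne j}\|P_iP_j\|_\op .$$
An element $x\in\cH$ is $s$-sparse if at most $s$ of its blocks are nonzero. We write $\|x\|_{2,1}=\sum_j\|x_j\|_2$, and $\sigma_s(x)_1$ for the $\|\cdot\|_{2,1}$-distance from $x$ to the $s$-sparse vectors. The restriction of $x$ to $S\subset[N]$ is $x_S$, extended by zero when convenient.

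For matrices, $\|\cdot\|_2$ is the Frobenius norm, $\ip\cdot\cdot$ the associated inner product, and $\preceq$ the positive semidefinite order. The letters $c,C,C_1,C_2$ and the symbol $\lesssim$ refer to universal constants.

\section{Sparse recovery using vector-valued measurements}

For $A\in\R^{m\times N}$ let $\AI x=(\sum_jA_{ij}x_j)_{i=1}^m$ and $\Phi=m^{-1/2}\AI$. Given $y=\Phi x+w$ with $\|w\|_2\le\eta$, we reconstruct $x\in\cH$ by a solution $\hat x$ of
\begin{equation}\label{eq:program}
\min_{z\in\cH}\|z\|_{2,1}\quad\text{subject to}\quad\|\Phi z-y\|_2\le\eta .
\end{equation}
We are interested in the error bounds
\begin{align}
\|x-\hat x\|_{2,1}&\le C_1\sigma_s(x)_1+C_2\sqrt s\,\eta,\label{eq:err1}\\
\|x-\hat x\|_2&\le C_1\frac{\sigma_s(x)_1}{\sqrt s}+C_2\eta.\label{eq:err2}
\end{align}
Such a bound holds \emph{uniformly} if it is valid for all $x$, $\eta$, $w$ and all minimizers $\hat x$. In that case every $s$-sparse signal is recovered exactly from noiseless data.

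The matrix $A$ is called \emph{$\al$-subgaussian} if its entries are independent, have mean zero and variance one, and satisfy $\bP(|A_{ij}|>t)\le2e^{-t^2/2\al^2}$ for all $t>0$. This forces $\al\ge1/2$. Standard Gaussian and Bernoulli ($\pm1$) matrices have $\al=1$.

\subsection{The known uniform recovery result}

\begin{theorem}[{\cite[Theorem 3.2]{ADR16}}]\label{thm:ADR}
If $A$ is $\al$-subgaussian and
\begin{equation}\label{eq:ADR}
m\ge C\al^4\max\{(\log^2s+\la s)(k+\log N),\log(\eps^{-1})\},
\end{equation}
then \eqref{eq:err1} and \eqref{eq:err2} hold uniformly with probability at least $1-\eps$.
\end{theorem}

This is proved by estimating the fusion restricted isometry constant
$$\delta_s=\sup\big\{\big|\|\Phi x\|_2^2-1\big| : x\in\cH\text{ is $s$-sparse},\ \|x\|_2=1\big\}$$
with the chaos inequality of \cite{KMR14}.

\subsection{Main result}

\begin{theorem}\label{thm:main}
Let $W_1,\ldots,W_N\subset\R^d$ have dimension $k$ and coherence $\la\in[0,1]$. Let $A\in\R^{m\times N}$ be $\al$-subgaussian, with
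\begin{equation}\label{eq:main}
m\ge C\al^4\big(\la^2s\log(eN/s)+\log(Nk/\eps)\big).
\end{equation}
\begin{enumerate}
\item[(a)] With probability at least $1-\eps$, the bound \eqref{eq:err1} holds uniformly. In particular, \eqref{eq:program} with $\eta=0$ recovers all $s$-sparse $x\in\cH$.
\item[(b)] If in addition $m\ge C\al^4\log(2s)\log(Nk)$, then with probability at least $1-\eps$ both \eqref{eq:err1} and \eqref{eq:err2} hold uniformly.
\end{enumerate}
\end{theorem}

\begin{remark}
For $s\ge2$, condition \eqref{eq:ADR} implies both hypotheses of Theorem~\ref{thm:main}, up to the value of $C$. As an example, let $\la\le s^{-1/2}$ and let $N$ and $k$ be polynomial in $s$. Then \eqref{eq:ADR} asks for up to $\sqrt s\,(k+\log s)$ measurements. Part (a) needs $O(\log s)$ and part (b) needs $O(\log^2s)$.
\end{remark}

Our tools also improve the restricted isometry estimate \cite[Theorem 4.4]{ADR16}, whose hypothesis is \eqref{eq:ADR} multiplied by $\delta^{-2}$.

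\begin{theorem}\label{thm:FRIP}
Let $A$ be $\al$-subgaussian and $\delta\in(0,1)$. Then $\bP(\delta_s\ge\delta)\le\eps$ provided that
$$m\ge C\al^4\delta^{-2}\big(\la s\log(eN/s)+\la\log k+\log(N/\eps)\big).$$
\end{theorem}

We next relate Theorem~\ref{thm:main} to the other guarantees in the literature. The paper \cite{BKR11} gives uniform recovery from $Cs\log(eN/s)$ random measurements for any $\la$. Its coherence criterion needs about $\la^2s^2$ measurements when $A$ has near-optimal coherence. Neither bound involves $k$, so they remain useful when $k$ is extremely large. For one fixed signal and Bernoulli measurements, Ayaz \cite{Ayaz18} obtains recovery from $C(1+\la s)\log(N)\log(sk)\log(\eps^{-1})$ measurements, together with a refinement that depends on the support. The quantity $\la^2s$ already occurs there as a variance in a matrix Bernstein inequality, but it is dominated by a term of order $\la s$. As a function of $\la$, condition \eqref{eq:main} therefore improves on the nonuniform bound as well.

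\section{Proof of Theorems~\ref{thm:main} and \ref{thm:FRIP}}

Choose $U_j\in\R^{d\times k}$ whose columns are an orthonormal basis of $W_j$, and use these bases to identify $\cH$ with $(\R^k)^N$. Put $U=(U_1|\cdots|U_N)$ and $E=U^*U-\Id$. The $k\times k$ blocks of $E$ satisfy $E_{jj}=0$ and $\|E_{ij}\|_\op\le\la$. For a block matrix $K$, let $K_{ST}$ be the submatrix with block rows in $S$ and block columns in $T$. We abbreviate $E_S=E_{S[N]}$ and $U_S=(U_j)_{j\in S}$. For a scalar matrix $M$, let $M\circ K$ have blocks $M_{ij}K_{ij}$.

An \emph{array} is a family $Z=(Z_j)$ of $k\times m$ matrices, stacked vertically, and $\|Z\|_{2,1}=\sum_j\|Z_j\|_2$. Let $a_j$ be the columns of $m^{-1/2}A$ and define the array $Dx=(x_ja_j^*)_j$. If the $m$ measurements are written as the columns of a matrix, then
\begin{equation}\label{eq:lift}
\Phi x=UDx,\qquad \ip{Dx}{KDx}=\sum_{i,j}\ip{a_i}{a_j}\ip{x_i}{K_{ij}x_j}.
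\end{equation}

Let $\Gamma$ denote a standard Gaussian matrix with $m$ rows and columns $g_j$. When it has $q$ columns, put $X_q=\Gamma^*\Gamma-m\Id$. We use the following standard facts, in which $p\ge1$.
\begin{enumerate}
\item[(F1)] For $\delta\in(0,1]$, $\bP(|\|a_j\|_2^2-1|\ge\delta)\le2\exp(-cm\delta^2/\al^4)$. This is Bernstein's inequality \cite[Section 2.8]{Ver18}.
\item[(F2)] If $f$ is $L$-Lipschitz for $\|\cdot\|_2$, then $\|f(\Gamma)-\E f(\Gamma)\|_{L_p}\lesssim L\sqrt p$ \cite[Section 5.2]{Ver18}.
\item[(F3)] $(\E\|X_q\|_\op^p)^{1/p}\lesssim\sqrt{m(q+p)}+q+p$ \cite[Theorem 4.6.1]{Ver18}.
\item[(F4)] For every seminorm $\nu$, $\|\nu(A)\|_{L_p}\lesssim\al\|\nu(\Gamma)\|_{L_p}$. This follows by symmetrization and comparison of tails \cite[Lemmas 6.3 and 4.6]{LT91}.
\item[(F5)] Let $\xi$ have independent centered coordinates and let $\xi'$ be an independent copy. For vectors $v_{ij}$ and convex $F$, $\E F(\sum_{i\ne j}\xi_i\xi_jv_{ij})\le\E F(4\sum_{i,j}\xi_i\xi_j'v_{ij})$ \cite[Theorem 8.11]{FR13}.
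\item[(F6)] A $d_1\times d_2$ matrix $M$ with centered, jointly Gaussian entries satisfies $\E\|M\|_\op\le\sqrt{2v\log(d_1+d_2)}$, where $v=\max\{\|\E MM^*\|_\op,\|\E M^*M\|_\op\}$ \cite[Theorem 4.1.1]{Tro15}.
\end{enumerate}
Moments are turned into tails by $\bP(|Y|>e\|Y\|_{L_p})\le e^{-p}$. We write
$$\cE=\{\tfrac12\le\|a_j\|_2^2\le2\text{ for all }j\in[N]\}.$$
By (F1), $\bP(\cE^c)\le\eps/3$ if $m\ge C\al^4\log(N/\eps)$.

\subsection{Comparison with Wishart matrices}

Let $A^\circ$ be the matrix $A^*A$ with its diagonal replaced by zero. We start with a routine reduction to the Gaussian case.

\begin{lemma}\label{lem:reduce}
For every seminorm $\nu$ on the symmetric $N\times N$ matrices and every $p\ge1$,
$$\|\nu(A^\circ)\|_{L_p}\lesssim\al^2\|\nu(X_N)\|_{L_p}.$$
\end{lemma}

\begin{proof}
Let primes denote independent copies. By (F5) and two conditional applications of (F4),
$$\|\nu(A^\circ)\|_{L_p}\le2\|\nu(A^*A'+A'^*A)\|_{L_p}\lesssim\al^2\|\nu(\Gamma^*\Gamma'+\Gamma'^*\Gamma)\|_{L_p}.$$
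The matrices $\Gamma_\pm=(\Gamma\pm\Gamma')/\sqrt2$ are standard Gaussian, and
$$\Gamma^*\Gamma'+\Gamma'^*\Gamma=(\Gamma_+^*\Gamma_+-m\Id)-(\Gamma_-^*\Gamma_--m\Id).$$
The triangle inequality completes the proof.
\end{proof}

The next lemma is the reason why $k$ enters only through a logarithm. It adapts the moment comparison of Haagerup and Thorbj{\o}rnsen \cite{HT99}; see also \cite{BvH16}. Inequality \eqref{eq:partition} below is of the type used in \cite{HT99,Buc01}.

\begin{lemma}\label{lem:wick}
Let $K$ be a symmetric matrix with $q\times q$ blocks of size $k\times k$, and let $p\ge2$ be even.
\begin{enumerate}
\item[(i)] If $\|K_{ij}\|_\op\le\la$ for all $i,j$, then $\E\|X_q\circ K\|_\op^p\le qk\,\la^p\,\E\|X_q\|_\op^p$.
\item[(ii)] If $0\preceq K\preceq\kappa\Id$ with $\kappa\in\N$, and $K_{jj}\preceq\Id$ for all $j$, then $\E\|X_q\circ K\|_\op^p\le qk\kappa\,\E\|X_\kappa\|_\op^p$.
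\end{enumerate}
\end{lemma}

\begin{proof}
Write $X=X_q$, so that $X_{ij}=\sum_{r}(\Gamma_{ri}\Gamma_{rj}-\E\Gamma_{ri}\Gamma_{rj})$. We have
\begin{equation}\label{eq:trace}
\E\|X\circ K\|_\op^p\le\E\Tr(X\circ K)^p=\sum_{j\in[q]^p}\E(X_{j_1j_2}\cdots X_{j_pj_1})\Tr(K_{j_1j_2}\cdots K_{j_pj_1}).
\end{equation}
By Wick's formula, the expectation on the right is a sum over those pairings of the $2p$ Gaussian factors in which no pair lies within one entry of $X$. Each pair identifies two row indices and two column indices. Summing over the row indices gives
\begin{equation}\label{eq:wick}
\E(X_{j_1j_2}\cdots X_{j_pj_1})=\sum_\pi c_\pi1_{\{j\sim\pi\}}.
\end{equation}
Here $\pi$ runs over the partitions of $[p]$, and $j\sim\pi$ means that $t\mapsto j_t$ is constant on each class of $\pi$. The coefficients $c_\pi\ge0$ depend on $m$ but not on $q$.

In case (i), the expectations in \eqref{eq:trace} are nonnegative and the traces are at most $k\la^p$. The sum is thus at most $k\la^p\,\E\Tr X^p$, which proves (i).

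In case (ii), let $V_j$ be the block columns of $K^{1/2}$ and put $R_j=V_jV_j^*$. Then $0\preceq R_j\preceq\Id$ and $\sum_jR_j^2\preceq\sum_jR_j\preceq\kappa\Id$. The trace in \eqref{eq:trace} equals $\Tr(R_{j_1}\cdots R_{j_p})$. We claim that, if $\pi$ has $|\pi|$ classes, then
\begin{equation}\label{eq:partition}
\Big\|\sum_{j\sim\pi}R_{j_1}\cdots R_{j_p}\Big\|_\op\le\kappa^{|\pi|}.
\end{equation}
Introduce one auxiliary tensor factor $\R^q$ for each class with at least two elements. If $t$ is the first, an intermediate, or the last element of such a class, let $Q_t$ be
$$\sum_jR_j\otimes e_1e_j^*,\qquad\sum_jR_j\otimes e_je_j^*,\qquad\sum_jR_j\otimes e_je_1^*,$$
respectively, acting as the identity on the factors of the other classes. These operators have norms at most $\sqrt\kappa$, $1$ and $\sqrt\kappa$. If $\{t\}$ is a class, let $Q_t=\sum_jR_j\otimes\Id$, which has norm at most $\kappa$. The product $Q_1\cdots Q_p$ is the sum in \eqref{eq:partition} tensored with a rank-one projection. This proves the claim.

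It follows that \eqref{eq:trace} is at most $qk\sum_\pi c_\pi\kappa^{|\pi|}$. By \eqref{eq:wick} with $\kappa$ in place of $q$, this equals $qk\,\E\Tr X_\kappa^p$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:FRIP}]
Let $\nu(M)=\max_{|S|=s}\|(M\circ E)_{SS}\|_\op$. By \eqref{eq:lift},
$$\delta_s\le\max_j\big|\|a_j\|_2^2-1\big|+\nu(A^\circ)/m.$$
By (F1), the first term is below $\delta/2$ with probability at least $1-\eps/2$. Let $p$ be the least even integer with $p\ge s\log(eN/s)+\log(2k/\eps)$. Then $p\ge s$ and $\binom Nssk\le e^{2p}$. Lemma~\ref{lem:wick}(i), summed over $S$, and (F3) give $\|\nu(X_N)\|_{L_p}\lesssim\la(\sqrt{mp}+p)$. By Lemma~\ref{lem:reduce}, with probability at least $1-\eps/2$,
$$\nu(A^\circ)/m\lesssim\al^2\la\big(\sqrt{p/m}+p/m\big).$$
The assumption on $m$ makes this term smaller than $\delta/2$ as well.
\end{proof}

\subsection{Two concentration estimates}

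From now on $\delta_0=1/100$. The first estimate has a very small failure probability when the blocks of $x$ are small.

\begin{lemma}\label{lem:chaos}
Let $S\subset[N]$, $\sigma>0$, $u\ge1$ and $\omega_j\ge1/u$ for $j\in S$. Put $\Omega=\operatorname{diag}(\omega_j\Id)_{j\in S}$. Let $K$ be a deterministic block matrix indexed by $S$ with
$$0\preceq K\preceq\sigma^2\Omega^{-1},\qquad K_{jj}\preceq\Id\quad(j\in S).$$
If $m\ge C\al^4(\sigma^2u+\log(Nk))$, then with probability at least $1-e^{-u}$,
$$\Big|\ip{Dx}{KDx}-\sum_{j\in S}\|a_j\|_2^2\ip{x_j}{K_{jj}x_j}\Big|\le\delta_0$$
for all $x=(x_j)_{j\in S}$ with $\|x\|_2\le1$ and $\|x_j\|_2^2\le\omega_j$ for every $j$.
\end{lemma}

\begin{proof}
All suprema below are over the vectors $x$ in the statement. Put $\theta=(\sigma^2u+\log(Nk))/m\le1$ and $\nu(M)=m^{-1}\sup_x|\ip x{(M_{SS}\circ K)x}|$. We have to bound $\nu(A^\circ)$. By Lemma~\ref{lem:reduce}, it suffices to show that $Y=\nu(X_N)$ satisfies $\|Y\|_{L_u}\lesssim\sqrt\theta$.

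Apply Lemma~\ref{lem:wick}(ii) with $\kappa=\lceil\sigma^2u\rceil$ and the least even $p\ge\kappa+\log(Nk)$. Since $p\lesssim m\theta$, (F3) yields $\E Y\lesssim\sqrt\theta$.

Next write $Y=\sup_x|f_x^2-v_x^2|$, where
$$f_x=m^{-1/2}\big\|K^{1/2}(x_jg_j^*)_{j\in S}\big\|_2,\qquad v_x^2=\sum_j\ip{x_j}{K_{jj}x_j}\le1.$$
Each $f_x$ is a seminorm in $\Gamma$, and
$$f_x^2\le\frac{\sigma^2}m\sum_j\frac{\|x_j\|_2^2}{\omega_j}\|g_j\|_2^2\le\frac{\sigma^2}m\|\Gamma\|_2^2.$$
Hence $Y'=\sup_x|(1+f_x^2)^{1/2}-(1+v_x^2)^{1/2}|$ is $\sigma/\sqrt m$-Lipschitz. Moreover, $Y'\le Y\le Y'(Y'+3)$. By (F2),
$$\|Y'\|_{L_{2u}}\le\E Y+C\sigma\sqrt{u/m}\lesssim\sqrt\theta.$$
Therefore $\|Y\|_{L_u}\lesssim\theta+\sqrt\theta\lesssim\sqrt\theta$.
\end{proof}

The second estimate bounds a cross term in which only one of the two vectors has small blocks.

\begin{lemma}\label{lem:cross}
Let $I,J\subset[N]$ be disjoint, let $t,\ell,u\ge1$ with $|I|\le t$, and let $0\preceq K\preceq\Id$ be a deterministic block matrix indexed by $I\cup J$. Suppose that $m\ge C\al^2(u/t+\ell\log(Nk))$. Then on $\cE$, outside an event of probability at most $e^{-u}$,
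$$\ip{Dz}{K_{IJ}Dx}^2\le\delta_0\Big(\ip{Dx}{K_{JJ}Dx}+\frac{\delta_0}\ell\|x\|_2^2\Big)$$
for all $x=(x_j)_{j\in J}$ and all $z=(z_i)_{i\in I}$ with $\max_i\|z_i\|_2^2\le1/t$.
\end{lemma}

\begin{proof}
Condition on the columns $a_j$, $j\in J$, and assume that $\|a_j\|_2^2\le2$ for these $j$. Let $\nu$ be the supremum of $|\ip{Dz}{K_{IJ}Dx}|$ over the admissible $z$ and over those $x$ for which the bracket above is at most $1$. This is a seminorm in the columns of $A$ indexed by $I$. By (F4) it suffices to prove
\begin{equation}\label{eq:crossmom}
\|\nu(\Gamma)\|_{L_u}\lesssim\sqrt{\ell\log(Nk)/m}+\sqrt{u/(mt)}.
\end{equation}
Since $K^2\preceq K$, we have $\|K_{IJ}Dx\|_2\le1$ in the supremum. So $\nu$ is $(mt)^{-1/2}$-Lipschitz. Also $\|z\|_2\le1$ and $\|x\|_2\le10\sqrt\ell$, whence $\nu(\Gamma)\le10\sqrt\ell\,\|M\|_\op$ for
$$M=\big(m^{-1/2}\ip{g_i}{a_j}K_{ij}\big)_{i\in I,j\in J}.$$
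The matrix $\E MM^*$ is block diagonal with blocks $m^{-1}\sum_{j\in J}\|a_j\|_2^2K_{ij}K_{ji}\preceq(2/m)\Id$. For every $x$,
$$\E\|Mx\|_2^2=m^{-1}\|K_{IJ}Dx\|_2^2\le(2/m)\|x\|_2^2.$$
Thus (F6) gives $\E\|M\|_\op\le2\sqrt{\log(Nk)/m}$, and \eqref{eq:crossmom} follows from (F2).
\end{proof}

\subsection{An estimate for the large blocks}

The contribution of a few large blocks is not concentrated enough for a union bound over the rest of the support. We therefore show that it cannot be cancelled by \emph{any} array of small $\ell_{2,1}$-norm. The proof uses Maurey's empirical method \cite{Pis81}. Adapting the sample size to the scale is an idea from work on subsampled Fourier matrices \cite{RV08,HR17}.

\begin{proposition}\label{prop:large}
Suppose that the coherence is at most $\la$, where $\la>0$. Let $\ell\in\N$ and $m\ge C\al^4(\ell\log(Nk)+\log(\eps^{-1}))$. Then on $\cE$, outside an event of probability at most $\eps/3$, the following holds. If $x\in\cH$ and $H\subset[N]$ satisfy
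\begin{equation}\label{eq:range}
\max_{j\in H}\|x_j\|_2<2^\ell\min_{j\in H}\|x_j\|_2,
\end{equation}
then for every array $B=(B_j)_{j\in[N]}$,
$$\|x_H\|_2^2\le16\big(\|Dx_H-E_HB\|_2^2+\la^2\|B\|_{2,1}^2\big).$$
\end{proposition}

\begin{proof}
\emph{Step 1: the exceptional event.} A configuration of size $t\in[N]$ consists of a set $S\subset[N]$ with $|S|=t$, a splitting $S=I\cup J$ into disjoint sets with $I\ne\emptyset$, and indices $j_1,\ldots,j_{\ell t}\in[N]$. There are at most $N^t2^tN^{\ell t}\le N^{3\ell t}$ of them. Given a configuration and $L\in\{S,J\}$, define
$$F_L=\frac1{\la\sqrt{\ell t}}(E_{ij_r})_{i\in L,\,r\in[\ell t]},$$
and, for arrays $Z$ indexed by $L$,
$$\psi_L(Z)=\min_\zeta\big(\|Z-F_L\zeta\|_2^2+\|\zeta\|_2^2\big)=\ip Z{(\Id+F_LF_L^*)^{-1}Z}.$$
Let $K$ be the symmetric block matrix with $\ip Z{KZ}=\psi_S(Z)-\psi_J(Z_J)$. Deleting rows decreases the minimum, so $0\preceq K\preceq\Id$.

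We will use twice that a positive definite matrix $M$ satisfies
\begin{equation}\label{eq:inverse}
\ip v{M^{-1}v}\ge\ip v{Mv}^{-1}\qquad(\|v\|_2=1).
\end{equation}
The diagonal blocks of $F_SF_S^*$ are at most $\Id$. Hence $K_{ii}=((\Id+F_SF_S^*)^{-1})_{ii}\succeq\frac12\Id$ for $i\in I$.

Let $u=4\ell t\log N+\log(6/\eps)$, so that $u\ge t$. Apply Lemma~\ref{lem:chaos} to $K_{II}$ with $\omega_i=\sigma^2=1/t$, and Lemma~\ref{lem:cross} to $K$. Summed over all configurations, the exceptional probabilities are at most $\frac\eps3\sum_{t\ge1}N^{-\ell t}\le\eps/3$. We work on the remaining part of $\cE$.

Let $b>0$ and suppose that $t\max_{i\in I}\|x_i\|_2^2\le b^2$. The two lemmas, used for $x_I/b$, give
\begin{align*}
\ip{Dx_I}{K_{II}Dx_I}&\ge\tfrac14\|x_I\|_2^2-\delta_0b^2,\\
2|\ip{Dx_I}{K_{IJ}Dx_J}|&\le\delta_0b^2+\ip{Dx_J}{K_{JJ}Dx_J}+\frac{\delta_0}\ell\|x_J\|_2^2.
\end{align*}
Consequently, for every configuration and all such $x$ and $b$,
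\begin{equation}\label{eq:psi}
\psi_S(Dx_S)-\psi_J(Dx_J)\ge\tfrac14\|x_I\|_2^2-2\delta_0b^2-\frac{\delta_0}\ell\|x_J\|_2^2.
\end{equation}

\emph{Step 2: sampling.} Fix $A$ and $x$. For $S\subset[N]$ let
$$\phi(S)=\min_B\big(\|Dx_S-E_SB\|_2^2+\la^2\|B\|_{2,1}^2\big),$$
where $B$ is indexed by $[N]$. This function is increasing in $S$, and $\phi(\emptyset)=0$. Given $S=I\cup J$ as above, we claim that $j_1,\ldots,j_{\ell t}$ can be chosen so that
\begin{equation}\label{eq:sampling}
\psi_S(Dx_S)\le(1+1/\ell)\phi(S),\qquad\psi_J(Dx_J)\ge\phi(J).
\end{equation}
The second inequality holds for every choice. Indeed, $F_J\zeta=E_JB$ for $B_j=(\la\sqrt{\ell t})^{-1}\sum_{r:j_r=j}\zeta_r$, and $\la\|B\|_{2,1}\le\|\zeta\|_2$ by the Cauchy--Schwarz inequality.

For the first, let $B$ attain $\phi(S)$ and put $\beta=\|B\|_{2,1}$. If $\beta=0$, take $\zeta=0$. Otherwise draw the $j_r$ independently with $\bP(j_r=j)=\|B_j\|_2/\beta$ and set
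$$\zeta_r=\frac{\la\beta}{\sqrt{\ell t}}\frac{B_{j_r}}{\|B_{j_r}\|_2}.$$
Then $\|\zeta\|_2=\la\beta$. The array $F_S\zeta$ is an average of $\ell t$ independent arrays, each with mean $E_SB$ and squared norm at most $t\la^2\beta^2$. Averaging over the indices,
$$\E\,\psi_S(Dx_S)\le\|Dx_S-E_SB\|_2^2+\la^2\beta^2/\ell+\la^2\beta^2\le(1+1/\ell)\phi(S).$$
This proves \eqref{eq:sampling}.

\emph{Step 3: summation over scales.} Let $H$ satisfy \eqref{eq:range} and let $\mu=\max_{j\in H}\|x_j\|_2$. Put
$$S_i=\{j\in H:\|x_j\|_2>2^{-i}\mu\},\qquad b_i^2=4^{1-i}\mu^2|S_i|.$$
Then $S_0=\emptyset$ and $S_\ell=H$. Summing a geometric series for each $j\in H$ gives $\sum_{i=1}^\ell b_i^2\le\frac{16}3\|x_H\|_2^2$. By \eqref{eq:psi} and \eqref{eq:sampling} with $S=S_i$ and $J=S_{i-1}$,
$$\phi(S_i)-\phi(S_{i-1})+\frac{\phi(H)}\ell\ge\tfrac14\|x_{S_i\setminus S_{i-1}}\|_2^2-2\delta_0b_i^2-\frac{\delta_0}\ell\|x_H\|_2^2.$$
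This is trivially true also when $S_i=S_{i-1}$. Summing over $i\in[\ell]$ yields
$$2\phi(H)\ge\big(\tfrac14-\tfrac{35}3\delta_0\big)\|x_H\|_2^2\ge\tfrac18\|x_H\|_2^2,$$
which is the assertion.
\end{proof}

\subsection{A lower bound on sparse vectors}

The following theorem takes the place of the restricted isometry property. The sparsity level $n$ is allowed to exceed $N$.

\begin{theorem}\label{thm:onesided}
Let $n,\ell\in\N$, and suppose that the coherence is at most $\la$, where $n^{-1/2}\le\la\le1$. Assume that
$$m\ge C\al^4\big(\la^2n\log(e+N/n)+\ell\log(Nk)+\log(\eps^{-1})\big).$$
With probability at least $1-\eps$, the event $\cE$ occurs and every $n$-sparse $x\in\cH$ satisfies
\begin{equation}\label{eq:low1}
\|x_S\|_{2,1}\le100\big(\sqrt{|S|}+\la^{-1}\big)\|\Phi x\|_2\qquad\text{for all }S\subset[N].
\end{equation}
If $2^\ell\ge\la^{-2}$, then on the same event also
\begin{equation}\label{eq:low2}
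\|x\|_2\le101\|\Phi x\|_2.
\end{equation}
\end{theorem}

\begin{proof}
Define $\tau>0$ by $n\tau^2=\lceil(400\la)^2n\rceil$, so that $400\la\le\tau\le401\la$. Terms indexed by an empty set are zero.

\emph{Step 1: two matrices for each profile.} A profile is a vector $\omega\in\R^N$ whose entries are nonnegative integer multiples of $1/n$ with $\sum_j\omega_j\le2$. There are $\binom{N+2n}{2n}\le(e+N/n)^{4n}$ profiles. Given one, put
$$H=\{j:\omega_j>\tau^2\},\qquad T=\{j:0<\omega_j\le\tau^2\},\qquad\Theta=\Big(\Id+\tau^{-2}\sum_j\omega_jP_j\Big)^{-1}.$$
Note that $|H|\le2/\tau^2$. For $L\subset H\cup T$ write $\Omega_L=\operatorname{diag}(\omega_j\Id)_{j\in L}$. Since $U_L\Omega_LU_L^*\preceq\tau^2\Theta^{-1}$, we have $\|\Theta^{1/2}U_L\Omega_L^{1/2}\|_\op\le\tau$, that is,
\begin{equation}\label{eq:damp}
U_L^*\Theta U_L\preceq\tau^2\Omega_L^{-1}.
\end{equation}
For $j\in T$ and a unit vector $v\in W_j$,
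$$\ip v{\Theta^{-1}v}\le1+\tau^{-2}(\omega_j+2\la^2)\le3.$$
By \eqref{eq:inverse}, the matrix $K'=U_T^*\Theta U_T$ therefore satisfies $\frac13\Id\preceq K'_{jj}\preceq\Id$.

Define a second matrix $K''\succeq0$, indexed by $T$, through
\begin{equation}\label{eq:K2}
\ip Z{K''Z}=\min_{V}\Big(\frac{\tau^2}{2\la^2}\|E_{HT}(Z-V)\|_2^2+\tau^2\sum_{j\in T}\frac{\|V_j\|_2^2}{\omega_j}\Big).
\end{equation}
The minimum is over arrays indexed by $T$. It separates over the $m$ columns and is the same quadratic form in each, so $K''$ is well defined. Taking $V=Z$ shows that $K''\preceq\tau^2\Omega_T^{-1}$. Taking $V=0$ and using $|H|\le2/\tau^2$ shows that $K''_{jj}\preceq\Id$.

Apply Lemma~\ref{lem:chaos} to $K'$ and $K''$ with $\sigma=\tau$ and $u=4n\log(e+N/n)+\log(6/\eps)$. Its conclusion holds for both matrices and all profiles with probability at least $1-\eps/3$. Hence, with probability at least $1-\eps$, it holds together with $\cE$ and the conclusion of Proposition~\ref{prop:large}. We fix a matrix $A$ in this event.

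\emph{Step 2: the small blocks.} Let $x\ne0$ be $n$-sparse. By homogeneity we may rescale it so that
$$\sum_j\min\{\|x_j\|_2^2,\tau\|x_j\|_2\}=1.$$
Let $\omega_j$ be the $j$-th summand, rounded up to a multiple of $1/n$. Then $\omega$ is a profile and $H\cup T$ is the support of $x$. Because $n\tau^2$ is an integer, $H=\{j:\|x_j\|_2>\tau\}$. Put $h=\tau\|x_H\|_{2,1}$ and $y=\Phi x$. Then $\|x_T\|_2^2=1-h$, and $x_T$ is admissible in Lemma~\ref{lem:chaos}.

On $H$ we have $\omega_j\ge\tau\|x_j\|_2$, so \eqref{eq:damp} gives $\|\Theta^{1/2}\Phi x_H\|_2^2\le2h$. Therefore
$$\frac{1-h}6-\delta_0\le\ip{Dx_T}{K'Dx_T}=\|\Theta^{1/2}(y-\Phi x_H)\|_2^2\le2\|y\|_2^2+4h,$$
which rearranges to
\begin{equation}\label{eq:small}
0.94\le12\|y\|_2^2+25h.
\end{equation}

\emph{Step 3: the large blocks.} We have $\ip{Dx_T}{K''Dx_T}\le2+\delta_0\le3$. By the Cauchy--Schwarz inequality, the minimizer $V$ in \eqref{eq:K2} for $Z=Dx_T$ thus satisfies
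$$\|E_{HT}(Dx_T-V)\|_2\le\sqrt6\,\la/\tau,\qquad\|V\|_{2,1}\le\sqrt6/\tau.$$
Let $Y=(\Id+U_H^*U_H)^{-1}U_H^*y$. The singular value decomposition of $U_H$ shows that $\|Y\|_2\le\|y\|_2/2$. Computing $U_H^*y$ in two ways gives
$$2Y+E_{HH}Y=Dx_H+E_{HH}Dx_H+E_{HT}Dx_T.$$
Let $B$ equal $Y-Dx_H$ on $H$, equal $-V$ on $T$, and vanish elsewhere. Then
$$Dx_H-E_HB=2Y-E_{HT}(Dx_T-V).$$
Set $\gamma=\|y\|_2+1/100$. Using $\la/\tau\le1/400$, $|H|\le2/\tau^2$ and $h\le1$, we obtain
$$\|Dx_H-E_HB\|_2\le\gamma,\qquad\la\|B\|_{2,1}\le\frac\la\tau\big(\|y\|_2+\sqrt2+\sqrt6\big)\le\gamma.$$
Proposition~\ref{prop:large} now shows that
\begin{equation}\label{eq:large}
\|x_{H'}\|_2^2\le32\gamma^2\qquad\text{for every }H'\subset H\text{ that satisfies \eqref{eq:range}}.
\end{equation}

\emph{Step 4: conclusion.} Each nonempty set $H_i=\{j:2^i\tau<\|x_j\|_2\le2^{i+1}\tau\}$, $i\ge0$, satisfies \eqref{eq:range}. Hence
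$$h\le\sum_{i\ge0}2^{-i}\|x_{H_i}\|_2^2\le64\gamma^2.$$
With \eqref{eq:small} this gives $0.94\le1612\gamma^2$. So $\gamma\ge1/50$, which means that $\|y\|_2\ge1/100$ and $\gamma\le2\|y\|_2$. Now \eqref{eq:low1} follows from
$$\|x_S\|_{2,1}\le\sqrt{|S|}\,\|x_T\|_2+\|x_H\|_{2,1}\le\sqrt{|S|}+\la^{-1}.$$
Finally, $\tau<\|x_j\|_2\le1/\tau$ on $H$. If $2^\ell\ge\la^{-2}$, then $H$ itself satisfies \eqref{eq:range} or is empty. By \eqref{eq:large},
$$\|x\|_2^2\le1+32\gamma^2\le(10^4+128)\|y\|_2^2,$$
which implies \eqref{eq:low2}.
\end{proof}

\subsection{From sparse vectors to recovery}

It is known that a lower bound on sparse vectors, combined with a bound on the column norms, suffices for recovery. The following argument is a block version of those of Oliveira \cite{Oli16} and Lecu\'e and Mendelson \cite{LM17}; see also \cite{DLR18}.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $r=10^6s$. Apply Theorem~\ref{thm:onesided} with $n=s+r$ and with $\la_0=\max\{\la,s^{-1/2}\}$ in place of $\la$. Take $\ell=1$ for (a) and $\ell=\lceil\log_2(2s)\rceil$ for (b). The hypothesis is satisfied because
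$$\la_0^2n\log(e+N/n)\lesssim\la^2s\log(eN/s)+\log N.$$

Let $v\in\cH$, $|S|\le s$ and $\beta=\|v_{S^c}\|_{2,1}$. There is an $n$-sparse $z\in\cH$ with
$$z_S=v_S,\qquad\|\Phi z\|_2^2\le\|\Phi v\|_2^2+2\beta^2/r.$$
This is clear if $\beta=0$. Otherwise, consider the random vector that equals $\beta v_{\{j\}}/\|v_j\|_2$ with probability $\|v_j\|_2/\beta$, for $j\notin S$. Its mean is $v_{S^c}$, and on $\cE$ its image under $\Phi$ has squared norm at most $2\beta^2$. If $z$ is $v_S$ plus the average of $r$ independent copies, then the inequality holds in expectation, and hence for some realization.

Applying \eqref{eq:low1} and, in case (b), \eqref{eq:low2} to $z$, we get
\begin{align}
\|v_S\|_{2,1}&\le200\sqrt s\,\|\Phi v\|_2+\tfrac12\|v_{S^c}\|_{2,1},\label{eq:nsp1}\\
\|v_S\|_2&\le101\|\Phi v\|_2+s^{-1/2}\|v_{S^c}\|_{2,1}.\label{eq:nsp2}
\end{align}
These are robust null space properties, and we finish as in \cite[Section 4.3]{FR13}. Put $v=\hat x-x$, so that $\|\Phi v\|_2\le2\eta$. Let $S$ index the $s$ largest blocks of $x$. From $\|\hat x\|_{2,1}\le\|x\|_{2,1}$ we get $\|v_{S^c}\|_{2,1}\le\|v_S\|_{2,1}+2\sigma_s(x)_1$. Together with \eqref{eq:nsp1} this yields
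$$\|v\|_{2,1}\le6\sigma_s(x)_1+1600\sqrt s\,\eta,$$
which is \eqref{eq:err1}. In case (b), let $S$ instead index the $s$ largest blocks of $v$. Then $\|v_{S^c}\|_2\le\|v\|_{2,1}/\sqrt s$, and \eqref{eq:nsp2} gives $\|v\|_2\le202\eta+2\|v\|_{2,1}/\sqrt s$. This proves \eqref{eq:err2}.
\end{proof}

\begin{remark}\label{rem:RIP}
No bound on $\delta_s$ can give the factor $\la^2$. Let $W_j$ be spanned by $\sqrt\la\,e_0+\sqrt{1-\la}\,e_j\in\R^{N+1}$. The coherence is $\la$, and $\|\Phi x\|_2^2\ge\la\|\sum_jx_ja_j\|_2^2$ for any matrix $A$. If $\delta_s\le1/2$, then $\|a_j\|_2^2\ge1/2$ for all $j$. Any $s$ of these columns then form a matrix of squared operator norm at least $s/(2m)$. Hence $\la s/(2m)\le3/2$, that is, $m\ge\la s/3$. In particular, the term $\la s$ in Theorem~\ref{thm:FRIP} is needed.
\end{remark}

\section{Lower bounds on the number of measurements}

We first show that the leading term of \eqref{eq:main} is necessary, even if $A$ is designed for the given subspaces. We use two facts about a matrix with $M$ rows and $N$ columns for which $\ell_1$-minimization recovers all $s$-sparse vectors in $\R^N$, where $2\le s\le N$. Clearly $M\ge s$. Also $M\ge s'\log(N/(4s'))/\log9$ with $s'=\lfloor s/2\rfloor$, by \cite[Theorem 10.11]{FR13}. Together these give
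\begin{equation}\label{eq:classical}
M\ge cs\log(eN/s).
\end{equation}

\begin{theorem}\label{thm:lower}
Let $p$ be a prime, let $r,k\in\N$ with $r<p$, let $2\le s\le N\le p^{r+1}$, and put $d=p^2k$. There are $k$-dimensional subspaces $W_1,\ldots,W_N\subset\R^d$ with coherence at most $r/p=r\sqrt{k/d}$ and the following property. Every $A\in\R^{m\times N}$ for which \eqref{eq:program} with $\eta=0$ recovers all $s$-sparse signals has
$$m\ge c\,\frac kd\,s\log(eN/s).$$
\end{theorem}

\begin{proof}
We use DeVore's vectors \cite{DeV07}. Choose $N$ distinct polynomials of degree at most $r$ over $\mathbb F_p$, and let $u_j\in\R^{p^2}$ be $p^{-1/2}$ times the indicator of the graph of the $j$-th one. These are unit vectors with $0\le\ip{u_i}{u_j}\le r/p$ for $i\ne j$. The spaces $W_j=u_j\otimes\R^k$ have the same coherence.

Consider signals with blocks $z_ju_j\otimes e_1$, where $z\in\R^N$. Their recovery implies that $\ell_1$-minimization recovers all $s$-sparse $z$ from the $mp^2\times N$ matrix with columns $a_j\otimes u_j$. Now apply \eqref{eq:classical}.
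\end{proof}

Given $\la\in(0,1)$ and $N\le\la^{-r}$, choose a prime $p\in[r/\la,2r/\la]$. For every $k$, Theorem~\ref{thm:lower} then provides subspaces of coherence at most $\la$ that require
$$m\ge cr^{-2}\la^2s\log(eN/s).$$

The summand $\log N$ in \eqref{eq:main} is needed even for $\la=0$. If the entries of $A$ equal $0,\pm\sqrt2$ with probabilities $\frac12,\frac14,\frac14$, then the probability that no column vanishes is $(1-2^{-m})^N$. The next result shows that some dependence on $k$ is needed too.

\begin{theorem}\label{thm:k}
Let $s$ be sufficiently large and $N\ge s$. There are $N$ subspaces of a common dimension $k\le2^{s^2}$ with coherence at most $12\sqrt{\log(s)/s}$ and the following property. If $m\le cs$ and $A$ is an $m\times N$ Bernoulli matrix, then with probability at least $1-1/s$ there is a nonzero $s$-sparse $x\in\cH$ with $\AI x=0$.
\end{theorem}

\begin{proof}
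We may assume $N=s$, since further subspaces can be added orthogonally. We may also assume $m=\lfloor cs\rfloor$, since deleting rows enlarges the kernel. Call $A\in\{\pm1\}^{m\times s}$ good if $AA^*\succeq\frac s2\Id$ and the projection $\Pi=A^*(AA^*)^{-1}A$ satisfies $|\Pi_{ij}|\le6\sqrt{\log(s)/s}$ for $i\ne j$.

If $c\le1/4$ is small enough, the first requirement holds with probability at least $1-2e^{-cs}$ \cite[Theorem 4.6.1]{Ver18}. Let $\xi_i$ be the columns of $A$ and put $M_i=AA^*-\xi_i\xi_i^*$. The first requirement implies $M_i\succeq\frac s4\Id$, and the Sherman--Morrison formula then gives
$$|\Pi_{ij}|=\frac{|\ip{\xi_i}{M_i^{-1}\xi_j}|}{1+\ip{\xi_i}{M_i^{-1}\xi_i}}\le|\ip{\xi_i}{M_i^{-1}\xi_j}|.$$
Condition on all columns except $\xi_i$, and suppose that $M_i\succeq\frac s4\Id$. Then $\|M_i^{-1}\xi_j\|_2\le2/\sqrt s$. By Hoeffding's inequality, the right-hand side exceeds $6\sqrt{\log(s)/s}$ with probability at most $2s^{-4}$. Hence $A$ is good with probability at least $1-2e^{-cs}-2s^{-2}\ge1-1/s$.

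For good $A$ let $v_j^A=(\Id-\Pi)e_j\in\R^s$. Then
$$\|v_j^A\|_2^2=1-\Pi_{jj}\ge1-2m/s\ge\tfrac12,\qquad\ip{v_i^A}{v_j^A}=-\Pi_{ij}\quad(i\ne j).$$
So the lines $\R v_j^A$ have coherence at most $12\sqrt{\log(s)/s}$. Moreover, $\sum_jA_{ij}v_j^A=0$ for every $i$, because $(\Id-\Pi)A^*=0$. Form the orthogonal direct sums
$$W_j=\bigoplus_{A\text{ good}}\R v_j^A\subset\bigoplus_{A\text{ good}}\R^s.$$
These subspaces are deterministic, obey the same coherence bound, and have dimension at most $2^{ms}$. If the sampled matrix $A$ is good, let $x_j$ equal $v_j^A$ in the summand indexed by $A$ and zero in the others. Then $x\ne0$ and $\AI x=0$.
\end{proof}

Take $N=s^2$ in Theorem~\ref{thm:k}. Then $(\log^2s+\la s)\log N\lesssim\sqrt s\log^{3/2}s$, yet with $cs$ measurements recovery fails and $\delta_s\ge1$ with high probability. This disproves the conjecture in \cite[Remark 4.5]{ADR16}. The same example shows that $\log k$ in \eqref{eq:main} cannot be replaced by a function that is $o(\sqrt{\log k})$.

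\subsection{Comparison of the necessary and sufficient conditions}\label{sec:compare}

Suppose that $\la\lesssim\sqrt{k/d}$, which is the smallest possible order when $N\ge2d/k$. For this case, \cite[Section 5.1]{ADR16} contrasts the necessary condition $m\gtrsim\frac sd(k+\log(N/s))$ with the sufficient condition $m\gtrsim(\log^2s+s\sqrt{k/d})(k+\log N)$. Theorem~\ref{thm:main} replaces the latter by
$$m\gtrsim\frac{sk}d\log(eN/s)+\log(Nk).$$
For bounded $k$, this agrees with the necessary condition for every such family of subspaces, apart from the additive logarithm. For general $k$, the product $k\log(eN/s)$ cannot be reduced to the sum $k+\log(eN/s)$, by Theorem~\ref{thm:lower} with $r$ fixed. So for the parameters of that theorem, the worst-case number of measurements is of order $\frac{sk}d\log(eN/s)$, up to an additive $O(\log(Nk))$.

Three points remain open. We do not know whether the extra hypothesis in Theorem~\ref{thm:main}(b) is needed. The best exponent of $\log k$ in \eqref{eq:main} is only located between $1/2$ and $1$. Finally, our lower bound does not decide whether the factor $\log(eN/s)$ is sharp when $N$ is superpolynomial in $1/\la$.

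\end{document}
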